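# A Short Proof that Enriched Trees Determine the Nearby Representations of Genus Zero Nonabelian Hodge Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douçot attached an enriched tree to every connection on a Zariski open subset of $\mathbb P^1$. He showed that a tree with $k$ principal subtrees determines the $k+1$ classes of wild Riemann surfaces with boundary data met along an $\mathrm{SL}_2(\mathbb C)$-orbit. We give a short proof of this theorem. The orbit is described by a single Fourier transform of Stokes circles at infinity, whose effect on all levels and fission exponents follows from one comparison of degrees for inverse Puiseux series. All the classes are then given by one closed rule.

*Key words:* irregular connections; Fourier transform; fission trees; Puiseux series; Lax representations

*2020 Mathematics Subject Classification:* 34M40; 44A10; 32C38

## 1 Introduction

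### 1.1 General motivation: one moduli space, several representations

A genus zero nonabelian Hodge space is a moduli space of meromorphic connections on $\mathbb P^1$ with prescribed singular points, exponential factors and formal monodromies. Such a prescription is called a *wild Riemann surface with boundary data*. Different prescriptions may give the same space. Harnad duality [13] is one instance. In Boalch's simply-laced theory [4], a complete $k$-partite graph can be read in $k+1$ ways, with varying ranks and numbers of poles. Both phenomena come from the action of $\mathrm{SL}_2(\mathbb C)$ on the Weyl algebra, which includes the Fourier transform.

Douçot [9] extended these readings to arbitrary singularities, at the level of formal data. In his terminology, the *nearby representations* of a wild Riemann surface with boundary data are its images under $\mathrm{SL}_2(\mathbb C)$. The *class* of a representation is its equivalence class under admissible deformations. It is encoded by a pair $(\mathbf F,\boldsymbol{\mathcal C})$, consisting of a fission forest and a conjugacy class for each leaf [5]. As in [9], representations are meant in this weak sense, and no isomorphism of moduli spaces is asserted.

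### 1.2 Main results: reading an enriched tree

Formal data are *of generic form* if all their Stokes circles lie at infinity and have slope at most $2$. Their class consists of a single tree with conjugacy classes, $\mathscr T=(\mathbf T,\boldsymbol{\mathcal C})$, called an *enriched tree*. Its *principal subtrees* are those rooted at height $2$.

We reprove Theorems 1.4 and 1.5 of [9], the second being the main result of that paper. The group acts on *modified* formal data, a re-encoding of formal data recalled in Section 2.1.

**Theorem 1.1** (Corollary 3.4). *Every $\mathrm{SL}_2(\mathbb C)$-orbit of modified formal data contains elements of generic form, and they all have the same enriched tree. Hence every algebraic connection on a Zariski open subset of $\mathbb P^1$ has an enriched tree, which depends only on its formal data and is invariant under $\mathrm{SL}_2(\mathbb C)$.*

Call $\mathscr T$ *effective* if it is the tree of an irreducible connection of generic form. This is the precise form of the nonemptiness hypothesis in [9]; see Definition 3.10 there.

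**Theorem 1.2** (Corollary 3.5). *Let $\mathscr T=(\mathbf T,\boldsymbol{\mathcal C})$ be an effective enriched tree of rank at least $2$, with $k$ principal subtrees. An explicit rule assigns to $\mathscr T$ classes of representations $(\mathbf F_i,\boldsymbol{\mathcal C}_i)$, $1\le i\le k$, with the following property. For every wild Riemann surface with boundary data on $\mathbb P^1$ whose enriched tree is $\mathscr T$, the classes of its nearby representations are exactly*
$$(\{\mathbf T\},\boldsymbol{\mathcal C}),\quad(\mathbf F_1,\boldsymbol{\mathcal C}_1),\ \dots,\ (\mathbf F_k,\boldsymbol{\mathcal C}_k).$$

The hypotheses on $\mathscr T$ only ensure that every member of the orbit is a wild Riemann surface with boundary data. In rank one the nongeneric member is a Dirac module, which has rank zero, so this case must be set aside in [9] as well. For modified formal data we prove the result with no hypothesis (Theorem 3.3). We also recover the ranks and numbers of singularities given in [9, Theorem 1.6] (Corollary 3.6).

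The rule is as follows. Choose a principal subtree. For each of its leaves let $\sigma$ be the largest level, or $0$ if there is none, and for every other leaf let $\sigma=2$. Leaves with $\sigma<1$ move to finite distance, and on each branch the heights up to $\sigma$ are divided by $|\sigma-1|$.

### 1.3 Relation to earlier work

We quote two results. The stationary phase formula defines the action on formal data, and the classification in [5] identifies classes with forests. Both are needed to state the theorem, and both are also used in [9].

The remaining work is to follow levels and fission exponents through the Legendre transform. In [9, Propositions 2.16 and 2.17] this is extracted from several arguments of [8]: the determination of the exponents that can occur in a Legendre transform, a formula for the edge multiplicities of a diagram, and the proofs that these multiplicities are invariant. Levels and fission exponents are treated separately, for slopes greater than $1$, and the other cases by analogy. The orbit is then described through the action on the Fourier sphere, one principal subtree at a time.

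Here Lemma 2.5 handles levels and fission exponents together, for all slopes. We expand no Legendre transform, and we need no diagrams, common parts or Fourier sphere. We keep from [8, 9] the idea of factoring a matrix into elementary transformations.

The link with inversion of Puiseux series is not new. The inversion formula for the characteristic exponents of a plane branch goes back to Halphen, Stolz, Abhyankar [1] and Zariski; see [11]. García Barroso, González Pérez and Popescu-Pampu extended it to Eggers–Wall trees by means of valuations [12, Theorem 4.5]. Lemma 2.5 is a version of these results, proved directly by the familiar mean value comparison of two inverse functions.

Hiroe [14] studied local Fourier transforms through curve singularities. D'Agnolo and Kashiwara [7, Section 7.4] showed that the Legendre transform respects equivalence of Puiseux germs. The equivariant description of formal data by germs of curves at infinity is due to Kontsevich [15, Section 3.4], and was developed by Petukhov and Sulimov [17]. None of these results on inversion or on curves is assumed below.

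### 1.4 Contents

Section 2 fixes notation and computes the fission data of a Fourier transform. Section 3 proves the theorems, and Section 4 gives examples. A reader who knows [9] can start at Theorem 2.3, after looking at the definition of *type* in Section 2.2.

## 2 Fission data under symplectic transformations

### 2.1 Formal data

Let $K=\bigcup_{r\ge1}\mathbb C((x^{-1/r}))$. The *degree* of a series in $K$ is its largest exponent, and $\deg0=-\infty$. Its *conjugates* are its images under the powers of
$$\tau\colon x^\rho\mapsto e^{2\pi\sqrt{-1}\rho}x^\rho .$$
Their number, denoted $\operatorname{ram}$, is the least common denominator of the exponents.

At a point $a\in\mathbb P^1$ we use the variable $x=z$ if $a=\infty$, and $x=1/(z-a)$ otherwise. An *exponential factor* at $a$ is an element $q\in K$ with only positive exponents, and $\operatorname{slope}(q)=\max(\deg q,0)$. We identify the *Stokes circle* $\langle q\rangle_a$ with the set of conjugates of $q$. The circle $\langle0\rangle_a$ is called *tame*.

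A wild Riemann surface with boundary data is a finite set of circles $I$, each with a conjugacy class $\mathcal C_I\subset\mathrm{GL}_{n_I}(\mathbb C)$, such that the *rank*
$$\sum_{I\text{ at }a}n_I\operatorname{ram}(I)$$
is the same positive integer at every marked point $a$. We always mark $\infty$. We do not mark a finite point that carries only a tame circle with identity monodromy. Monodromies are taken in the positive direction of the local coordinate $1/x$.

To *modify* these data, replace the monodromy $M$ of each tame circle at finite distance by its restriction to $\operatorname{Im}(M-1)$, and drop the circle if this space is zero. More generally, *modified formal data* will mean any finite nonempty set of circles with conjugacy classes.

### 2.2 Fission data, forests and types

For circles $I,J$ at the same point, put
$$D(I,J)=\{\operatorname{slope}(q_1-q_2)\mid q_1\in I,\ q_2\in J\}.$$
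The *levels* and the *fission exponent* are (cf. [5, Lemma 3.11])
$$L(I)=D(I,I)\smallsetminus\{0\},\qquad f_{I,J}=\min D(I,J).$$

The exponents of $q-\tau^mq$ are the exponents $\rho$ of $q$ with $m\rho\notin\mathbb Z$. This has two consequences.

- Every level of $\langle q\rangle$ is a noninteger exponent of $q$. The largest noninteger exponent is a level, as one sees by taking $m=1$.
- $\operatorname{ram}(q)$ is the least common denominator of the levels. Indeed, if $m$ is a common denominator of the levels, then no exponent of $q-\tau^mq$ is a level, so $q=\tau^mq$.

The *fission datum* records, up to relabelling of the circles, which circles lie at the same point, together with their multiplicities $n_I$, levels and fission exponents.

**Theorem 2.1** ([5, Theorem 3.17 and Corollary 3.33]). *Two global irregular classes on $\mathbb P^1$ are related by an admissible deformation exactly when their fission data agree, which happens exactly when their fission forests agree.*

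We therefore regard a class $(\mathbf F,\boldsymbol{\mathcal C})$ as a fission datum with a conjugacy class for each circle. In the forest, the leaves are the circles, and the mandatory vertices above $I$ have heights $L(I)$. For $h=1,2$, two leaves $I,J$ of a tree have the same ancestor of height $h$ if and only if $f_{I,J}<h$. Here the trunk is prolonged upwards if necessary.

The *type* of modified formal data consists of their fission datum, their conjugacy classes, the list of circles at finite distance, and the slopes of these circles. For data of generic form, the type is just the enriched tree.

**Lemma 2.2.** *The type of modified formal data determines whether they come from a wild Riemann surface with boundary data. If they do, it determines the class of that surface.*

*Proof.* The levels give the ramification orders, and hence the rank $R$ at infinity. At a finite marked point $a$, the unmodified tame circle must have multiplicity
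$$n=R-\sum_{I\text{ at }a,\ \operatorname{slope}(I)>0}n_I\operatorname{ram}(I).$$
Restriction to $\operatorname{Im}(M-1)$ shortens by one each Jordan block of $M$ with eigenvalue $1$, and preserves the other blocks. So $M$ is recovered by lengthening the blocks with eigenvalue $1$ by one, then adding an identity block to reach size $n$. The surface exists if and only if $R>0$ and $n$ is large enough for this at each $a$. Finally, the tame circle has no levels, and its fission exponent with $I$ is $\operatorname{slope}(I)$. $\square$

### 2.3 The symplectic action

The group $\mathrm{SL}_2(\mathbb C)$ acts on the Weyl algebra $\mathbb C[z]\langle\partial_z\rangle$, and hence on its holonomic modules. It is generated by
$$T_\lambda=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad S_\mu=\begin{pmatrix}\mu^{-1}&0\\0&\mu\end{pmatrix},\qquad F=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

A holonomic module has modified formal data, in which the tame circles at finite distance carry the vanishing cycles. A simple module is either the minimal extension of an irreducible connection, and then has the same modified formal data as that connection, or a Dirac module. A Dirac module has a single circle, which is tame, of multiplicity one and at finite distance. For these standard facts see [16, Chapter IV] and [2].

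The *twist* $T_\lambda$ is the tensor product with a rank one connection. It subtracts $\lambda z^2/2$ from every exponential factor at infinity and changes nothing else. The *scaling* $S_\mu$ is a linear change of the variable $z$. Both preserve the sets $D(I,J)$, the conjugacy classes and the slopes at finite distance. Hence **twists and scalings preserve types**. They also preserve the property that a circle is of generic form.

The matrix $F$ acts as the Fourier transform. For $I=\langle q\rangle_\infty$, let $\sigma(I)$ be the largest exponent of $q$ different from $1$, with $\sigma(I)=0$ if there is none. Let $b(I)$ be the coefficient of $z$ in $q$.

**Theorem 2.3** (stationary phase formula; [3, 10, 16] and [18, Section 5]). *The Fourier transform acts on the modified formal data of holonomic modules through a bijection of the set of pairs $(I,\mathcal C)$. It sends circles at finite distance to circles at infinity of slope at most $1$. For $I=\langle q\rangle_\infty$, with $\sigma=\sigma(I)$ and $b=b(I)$, it is given by*
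$$F\cdot(I,\mathcal C)=\bigl(\widehat I,\ (-1)^{\sigma\operatorname{ram}(I)}\mathcal C\bigr).$$
*The circle $\widehat I$ lies at $\infty$ if $\sigma>1$, and at $b$ if $\sigma<1$. It is tame if $\sigma=0$. Otherwise it is the circle of the polar part of the Legendre transform*
$$\widehat q(w)=q(z)-zw,\qquad\text{where } w=q'(z).$$

With the opposite orientation at infinity, one must also invert $\mathcal C$ when $\sigma<1$, as is done in [9]. Nothing else below depends on this convention.

**Remark 2.4.** These rules define an action of $\mathrm{SL}_2(\mathbb C)$ on all modified formal data, whether or not they come from a module. Indeed, a word $W$ in the generators that equals $1$ permutes the pairs $(I,\mathcal C)$ of every holonomic module. The Dirac module at $0$ shows that $W$ fixes the circle $\langle0\rangle_0$. Any pair at infinity occurs in a module whose only other circle is $\langle0\rangle_0$, namely a direct image from $\mathbb C^*$ under $t\mapsto t^{\operatorname{ram}(I)}$. So $W$ fixes that pair. The same argument applied to $FWF^{-1}$ covers the pairs at finite distance.

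### 2.4 Inversion of Puiseux series

Let $P\in K$ have degree $\alpha>0$. Let $r$ be a common denominator of its exponents, and put $x=t^r$. An $(r\alpha)$-th root of $y=P(x)$ is a Laurent series $\gamma t+\cdots$ of degree one in $t$. Reverting it expresses $t$, and hence $x$, as a Puiseux series in $y$. We call the resulting series $x=Q(y)$ an *inverse* of $P$.

The series $P$ and $Q$ are the two Puiseux expansions of one branch. So each determines the other up to conjugation, and $P$ is an inverse of $Q$. The construction gives $\operatorname{ram}Q\le\alpha\operatorname{ram}P$, and by symmetry
$$\deg Q=1/\alpha,\qquad\operatorname{ram}Q=\alpha\operatorname{ram}P.\tag{2.1}$$

For nonzero $P_1,P_2\in K$, define
$$\Delta(P_1,P_2)=\{\deg(P_1^*-P_2^*)-\deg P_1\}\subset\mathbb Q_{<0}\cup\{-\infty\},$$
where $P_1^*,P_2^*$ run over the pairs of conjugates of $P_1,P_2$ *having the same leading term*. This set may be empty. It is unchanged when we apply one of the following operations to both series:

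- multiplication by a nonzero monomial with integer exponent;
- taking reciprocals;
- applying $x\frac{d}{dx}$, provided that neither series has a constant term.

Indeed, each operation commutes with conjugation, preserves both equality and inequality of leading terms, and preserves the relative degree of a difference when the leading terms agree.

**Lemma 2.5.** *Let $P_1,P_2$ have positive degrees and inverses $Q_1,Q_2$, and let $\alpha=\deg P_1$. Then*
$$\Delta(Q_1,Q_2)=\alpha^{-1}\Delta(P_1,P_2).$$

*Proof.* Let $\delta\in\Delta(P_1,P_2)$. After conjugating, we may assume that $P_1$ and $P_2$ have the same leading term and that $\deg(P_2-P_1)=\alpha+\delta$. Invert both using the same $r$ and the same $\gamma$. The two expansions of $t$ then have the same leading term. Hence there is a series $\varepsilon$ of negative degree with $Q_1^\rho=(1+\varepsilon)^\rho Q_2^\rho$ for all $\rho\in\frac1r\mathbb Z$.

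Write $P_1=\sum_{\rho\le\alpha}c_\rho x^\rho$. Since $P_2(Q_2)=y=P_1(Q_1)$,
$$(P_2-P_1)(Q_2)=P_1(Q_1)-P_1(Q_2)=\sum_{\rho\le\alpha}c_\rho\,Q_2^\rho\,\bigl((1+\varepsilon)^\rho-1\bigr).$$
The left side has degree $1+\delta/\alpha$. On the right the term $\rho=\alpha$ dominates, and it has degree $1+\deg\varepsilon$. Thus
$$\delta/\alpha=\deg\varepsilon=\deg(Q_1-Q_2)-\deg Q_1,$$
and this also holds when the two sides vanish. So $\delta/\alpha\in\Delta(Q_1,Q_2)$. Exchanging the roles of the $P_j$ and the $Q_j$ gives the opposite inclusion. $\square$

### 2.5 Fission data of the Fourier transform

**Proposition 2.6.** *For a circle $I$ at infinity, write $\sigma_I=\sigma(I)$ and $\kappa_I=1/|\sigma_I-1|$. Then*
$$\operatorname{slope}(\widehat I)=\kappa_I\sigma_I,\qquad\operatorname{ram}(\widehat I)=\frac{\operatorname{ram}(I)}{\kappa_I},\qquad L(\widehat I)=\bigl(\kappa_I\cdot(L(I)\cup\{\sigma_I\})\bigr)\smallsetminus\mathbb Z.\tag{2.2}$$
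*If $I,J$ lie at infinity and $\widehat I,\widehat J$ lie at the same point, then*
$$f_{\widehat I,\widehat J}=\begin{cases}\kappa_I\,f_{I,J}&\text{if }f_{I,J}<\max(\sigma_I,\sigma_J),\\[2pt] \max(\kappa_I\sigma_I,\kappa_J\sigma_J)&\text{otherwise.}\end{cases}\tag{2.3}$$
*In the first case $\sigma_I=\sigma_J$.*

*Proof.* If $\sigma_I=0$, then $\widehat I$ is tame and (2.2) is clear. In this case $f_{I,J}=\sigma_J$ and $f_{\widehat I,\widehat J}=\operatorname{slope}(\widehat J)$, so (2.3) follows from (2.2) for $J$. We may thus assume that $\sigma_I,\sigma_J>0$.

Let $I=\langle q\rangle_\infty$, and put
$$(u_I,e)=\begin{cases}(q,\ 1)&\text{if }\sigma_I>1,\\(q-b(I)z,\ -1)&\text{if }\sigma_I<1,\end{cases}$$
so that $\deg u_I=\sigma_I$. Let $y$ be the variable at the point of $\widehat I$, that is, $y=w$ or $y=1/(w-b(I))$ respectively. The equation $w=q'(z)$ reads $y=P_I(z)$, where $P_I=(u_I')^e$ has degree $1/\kappa_I$.

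Let $z=Q_I(y)$ be an inverse of $P_I$, and let $v_I$ be the expansion of $\widehat q$ in $y$ with its constant term removed. Since $d\widehat q=-z\,dw$, we have
$$z\frac{du_I}{dz}=z\,P_I^{\,e},\qquad y\frac{dv_I}{dy}=-e\,y^e\,Q_I.\tag{2.4}$$
In particular $\deg v_I=\kappa_I+e=\kappa_I\sigma_I$, which gives the slope.

Since $\widehat I$ and $\widehat J$ lie at the same point, $I$ and $J$ have the same $e$, and $b(I)=b(J)$ if $e=-1$. So $D(I,J)$ can be computed from the conjugates of $u_I$ and $u_J$. By (2.4), the three invariance properties of $\Delta$, and Lemma 2.5,
$$\Delta(v_I,v_J)=\Delta(Q_I,Q_J)=\kappa_I\,\Delta(P_I,P_J)=\kappa_I\,\Delta(u_I,u_J).$$
The degrees of the differences of conjugates are therefore as follows, with $\delta$ running over $\Delta(u_I,u_J)$ in both rows.

| Conjugates of | Equal leading terms | Different leading terms |
|---|---|---|
| $u_I,\ u_J$ | $\sigma_I+\delta$ | $\max(\sigma_I,\sigma_J)$ |
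| $v_I,\ v_J$ | $\kappa_I(\sigma_I+\delta)$ | $\max(\kappa_I\sigma_I,\kappa_J\sigma_J)$ |

Each $\sigma_I+\delta$ is positive or $-\infty$, because $u_I$ and $u_J$ have only positive exponents. So passing to the polar parts of $v_I$ and $v_J$ changes no entry of the second row.

The set $\Delta(u_I,u_J)$ is nonempty exactly when $f_{I,J}<\max(\sigma_I,\sigma_J)$, and this forces $\sigma_I=\sigma_J$. Taking the least slope in each row gives (2.3).

Now take $J=I$. The table shows that the levels of $\widehat I$ below its slope are $\kappa_I$ times the levels of $I$ below $\sigma_I$. Being levels, they are not integers. The slope itself is a level if and only if it is not an integer. Since no level of $I$ exceeds $\sigma_I$, this gives $L(\widehat I)$.

The table also shows that distinct conjugates of $v_I$ have distinct polar parts. By (2.4) and (2.1), it follows that $\operatorname{ram}(\widehat I)=\operatorname{ram}Q_I=\operatorname{ram}(I)/\kappa_I$. $\square$

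## 3 Nearby representations from the enriched tree

### 3.1 Generic form

**Lemma 3.1.** *Every orbit of modified formal data contains an element of generic form.*

*Proof.* For all but finitely many $\lambda$, every circle at infinity has slope $\sigma\ge2$ after the twist $T_\lambda$. By (2.2), $F$ sends such a circle to one at infinity of slope $\sigma/(\sigma-1)\le2$. It sends the circles at finite distance to circles at infinity of slope at most $1$. $\square$

### 3.2 The readings of an enriched tree

Let $\mathscr T$ be an enriched tree with set of leaves $N$. Let $r_I$ be the least common denominator of $L(I)$, with $r_I=1$ if $L(I)=\varnothing$. The principal subtrees give the partition $N=N_1\sqcup\dots\sqcup N_k$ into the classes of the relation $f_{I,J}<2$. Put $N_0=\varnothing$.

**Definition 3.2.** Fix $i\in\{0,\dots,k\}$ and set
$$\sigma_I=\begin{cases}\max(L(I)\cup\{0\})&\text{if }I\in N_i,\\2&\text{if }I\notin N_i,\end{cases}\qquad\kappa_I=\frac1{|\sigma_I-1|}.$$
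The *$i$-th reading* $\mathscr R_i(\mathscr T)$ is the following type, which has one circle for each leaf.

1. The leaves with $\sigma_I>1$ lie at infinity. The others lie at finite distance and have slope $\kappa_I\sigma_I$. Two of the latter lie at the same point if and only if $f_{I,J}<1$.
2. The leaf $I$ has multiplicity $n_I$, levels $(\kappa_IL(I))\smallsetminus\mathbb Z$, and conjugacy class $(-1)^{r_I\sigma_I}\mathcal C_I$.
3. The fission exponent of two leaves at the same point is the right side of (2.3).

For $i=0$ every $\sigma_I$ equals $2$ and every $\kappa_I$ equals $1$, so $\mathscr R_0(\mathscr T)=\mathscr T$.

Let $\mathcal D$ be modified formal data of generic form with enriched tree $\mathscr T$. Two of its circles satisfy $f_{I,J}<2$ if and only if they have the same coefficient of $z^2$. Write this coefficient as $-\lambda_j/2$ for the circles in $N_j$. The numbers $\lambda_1,\dots,\lambda_k$ are distinct.

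**Theorem 3.3.** *Let $A\in\mathrm{SL}_2(\mathbb C)$ have bottom row $(c,d)$. Let $i$ be the index with $c\lambda_i+d=0$, or $i=0$ if there is none. Then $A\cdot\mathcal D$ has type $\mathscr R_i(\mathscr T)$, and the circle $A\cdot I$ is of generic form if and only if $I\notin N_i$. In particular, the types occurring in the orbit of $\mathcal D$ are exactly $\mathscr R_0(\mathscr T),\dots,\mathscr R_k(\mathscr T)$.*

*Proof.* If $c=0$, then $i=0$ and $A$ is the product of a scaling and a twist, so the claim holds.

If $c\ne0$, then $A=S_\mu T_\nu FT_\lambda$ for $\lambda=d/c$ and suitable $\mu,\nu$. As $S_\mu T_\nu$ preserves types and generic form, it suffices to apply $F$ to $T_\lambda\cdot\mathcal D$. These data still have enriched tree $\mathscr T$, and the coefficient of $z^2$ vanishes exactly on the circles in $N_i$.

Outside $N_i$ we therefore have $\sigma(T_\lambda\cdot I)=2$. On $N_i$ all exponents lie in $(0,2)$. Those different from $1$ are the noninteger ones, and the largest of them is the largest level. In both cases $\sigma(T_\lambda\cdot I)$ is the number $\sigma_I$ of Definition 3.2. Moreover, two circles with $\sigma<1$ have the same coefficient of $z$ if and only if $f_{I,J}<1$.

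Theorem 2.3 and Proposition 2.6 now give items 1–3 of Definition 3.2. The term $\{\sigma_I\}$ in (2.2) can be omitted, because either $\sigma_I$ is a level or $\kappa_I\sigma_I\in\{0,2\}$.

The image of $I$ has slope $2$ at infinity if $I\notin N_i$. If $I\in N_i$, it either lies at finite distance or has slope $\sigma_I/(\sigma_I-1)>2$. Finally, every $i\in\{0,\dots,k\}$ occurs for some $A$. $\square$

**Corollary 3.4.** *Every orbit contains elements of generic form, and they all have the same enriched tree.*

*Proof.* Existence is Lemma 3.1. If $\mathcal D$ and $A\cdot\mathcal D$ are both of generic form, then $i=0$ in Theorem 3.3. $\square$

We call this tree the enriched tree of any member of the orbit. This proves Theorem 1.1.

**Corollary 3.5.** *Let $\mathscr T=(\mathbf T,\boldsymbol{\mathcal C})$ be effective and of rank at least $2$. Then each reading $\mathscr R_i(\mathscr T)$ comes from a wild Riemann surface with boundary data. The classes $(\mathbf F_i,\boldsymbol{\mathcal C}_i)$ that Lemma 2.2 assigns to these readings, for $1\le i\le k$, satisfy Theorem 1.2.*

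*Proof.* Let $\mathcal E$ be the simple module of an irreducible connection of generic form with tree $\mathscr T$. By Theorem 3.3, each reading is the type of a simple module $A\cdot\mathcal E$. If that were a Dirac module, $\mathscr T$ would have a single leaf, of multiplicity one and without levels, and so would have rank one. Hence each reading is the type of a connection.

Now take any wild Riemann surface with boundary data whose enriched tree is $\mathscr T$. Its orbit contains data of generic form with tree $\mathscr T$. By Theorem 3.3, the types in this orbit are exactly the readings of $\mathscr T$. By Lemma 2.2, every member of the orbit comes from a wild Riemann surface with boundary data, and the classes that occur are exactly $(\{\mathbf T\},\boldsymbol{\mathcal C})$ and the $(\mathbf F_i,\boldsymbol{\mathcal C}_i)$. $\square$

### 3.3 Ranks and singular points

Let $N_i^+\subset N_i$ be the set of leaves having a level greater than $1$, and let $N_i^-=N_i\smallsetminus N_i^+$. For $I\in N_i^+$, write its largest level as $s_I/r_I$.

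**Corollary 3.6.** *In the situation of Theorem 3.3, the circles of $A\cdot\mathcal D$ are in bijection with $N$, and the following hold.*

1. *The circles from $N_i^-$ lie at finite distance. Those from $N_i^+$ lie at infinity and have slope $s_I/(s_I-r_I)>2$. All others are of generic form.*
2. *The number of singular points at finite distance is the number of vertices of height $1$ above the leaves in $N_i^-$.*
3. *The rank is*
$$\sum_{I\in N_i^+}n_I(s_I-r_I)+\sum_{I\notin N_i}n_Ir_I.$$
*For $i=0$ this is the generic rank $\sum_{I\in N}n_Ir_I$.*

*Proof.* Item 1 was obtained in the proof of Theorem 3.3. The finite singular points correspond to the classes of the relation $f_{I,J}<1$ on $N_i^-$, which gives item 2. By (2.2), a leaf with $\sigma_I>1$ contributes $n_Ir_I(\sigma_I-1)$ to the rank at infinity, which gives item 3. $\square$

## 4 Examples

### 4.1 Painlevé II

The tree has two leaves $I,J$, with $L(I)=\{3/2\}$, $L(J)=\varnothing$ and $f_{I,J}=2$. The generic rank is $3$.

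Choosing the subtree of $I$ gives $\sigma_I=3/2$ and $\kappa_I=2$. Both circles lie at infinity and are unramified, with fission exponent $\max(3,2)=3$. This is the standard rank two representation.

Choosing the subtree of $J$ gives $\sigma_J=0$. We obtain a regular singular point, together with a circle of level $3/2$ at infinity. This is the Flaschka–Newell representation.

### 4.2 Painlevé III

There are three leaves. The leaves $I_1,I_2$ have no levels and $f_{I_1,I_2}=1$. The leaf $J$ has $L(J)=\{1/2\}$, and its fission exponent with each of the others is $2$. The generic rank is $4$.

Choosing the subtree of $J$ gives $\kappa_J=2$. The leaf $J$ becomes an unramified circle of slope $1$ at a finite point, where Lemma 2.2 restores a tame circle of multiplicity one. This is the standard representation, with two poles of order two.

Choosing the other subtree gives two regular singular points and a circle of level $1/2$ at infinity. This is the representation known as degenerate Painlevé V. Both Painlevé examples agree with [9, Section 4].

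### 4.3 Two circles with a common part

For $q_b=\frac23z^{3/2}+bz$ one finds $z=(w-b)^2$ and $\widehat q_b=-\frac13(w-b)^3$. Two different values of $b$ give circles with level $3/2$ and fission exponent $1$. Their transforms have no levels and have fission exponent $2$, as Proposition 2.6 predicts with $\kappa=2$.

This example shows two small differences from the formulas printed in [9]. In Proposition 2.16 there, a rescaled level that becomes an integer has to be discarded. In Proposition 2.17 there, for circles at infinity with a common part of slope $\sigma$, the factor $\sigma/|\sigma-1|$ should read $1/|\sigma-1|$. Neither correction affects the statement of the main theorem.
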